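\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dA}{\partial A}
\newcommand{\tH}{\tilde H}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Random coverage from within and Johnson-Mehl cover times: sharp conditions on the boundary and the radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
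Penrose and Higgs found the limiting probability that a compact set $A\subset\R^d$ is covered $k$ times by small balls with independent radii distributed as $rY$, centred on a Poisson process in $A$. From it they obtained the limit law of the Johnson-Mehl cover time. They assumed that $\dA$ is $C^2$ or polygonal and that $\E[Y^{d+\eps}]<\infty$. We determine all Lipschitz domains $A$ and all $Y$ for which their formula is true. It holds if and only if $\E[Y^d;Y>t]=o(1/\log t)$ and an exponential moment of a nonlocal mean curvature of $\dA$ tends to $1$. The second condition holds if the normal has modulus of continuity $o(1/\log(1/s))$, which proves their conjecture on $C^{1,1}$ boundaries, and it can fail for modulus $O(1/\log(1/s))$. For arbitrary $Y$ we prove a dichotomy: if $t^d\,\Pr[Y>t]\log t=o(\E[(Y\wedge t)^d])$, the limit law persists with a new centring, even when $\E[Y^d]=\infty$; otherwise coverage has no sharp threshold. We also find the limit law for the cube in every dimension.
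\end{abstract}

\section{Introduction}

In the \emph{Johnson-Mehl (J-M) model}, seeds appear at the points of a Poisson process of intensity $\rho$ in $\R^d\times[0,\infty)$, and a ball grows at unit speed around each of them. In the \emph{restricted} model only the seeds born in a compact set $A$ are kept, and the \emph{cover time} $T_\rho$ is the first time at which the balls cover $A$. At any fixed time the balls form a restricted \emph{spherical Poisson Boolean model (SPBM)}. This means that their centres are a Poisson process in $A$, of intensity $n$ say, and their radii are independent copies of $rY$; for the J-M model $Y$ is uniform on $[0,1]$. So the underlying question is how likely such a model is to cover $A$ when $n$ is large and $r$ is small.

For centres spread over all of $\R^d$ the answer is due to Hall \cite{Hall} and Janson \cite{J86}, under the assumption $\E[Y^{d+\eps}]<\infty$. A rate of convergence is given in \cite{PYrate}, and the corresponding cover time was studied by Chiu \cite{Chiu}. In the restricted model the boundary changes the answer. For constant radii, Penrose \cite{P23} found the limit for $C^2$ domains, polygons and three-dimensional polyhedra, and Penrose and Yang \cite{PYman} treated $C^2$ manifolds with boundary.

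The closest work to ours is that of Penrose and Higgs \cite{PH}. They allow random radii with $\E[Y^{d+\eps}]<\infty$, in $C^2$ domains and polygons, and deduce the limit law of $T_\rho$. They conjecture that $C^2$ can be weakened to $C^{1,1}$, ask what happens when $\E[Y^d]=\infty$, and leave open the case $A=[0,1]^d$, $d\ge3$, considered by Chiu. For $C^{1,1}$ domains and constant radii a law of large numbers is noted in \cite{Prec}, but we know of no limit distribution in the literature.

We replace both hypotheses of \cite{PH} by conditions that are necessary and sufficient, within the class of Lipschitz domains. Both conditions are logarithmic, for the following reason. Near the threshold, the mean number of balls covering a location is of order $\log(1/r)$. A relative change of order $1/\log(1/r)$ in this mean therefore changes the number of holes by a constant factor. Such a change can come from the roughness of $\dA$ at scale $r$, or from the part of $\E[Y^d]$ that is carried by balls larger than $A$. We show that each effect can only delay coverage, so the two cannot cancel.

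We then drop all moment assumptions and identify exactly those $Y$ for which coverage has a sharp threshold. Whenever it does, the limit law of \cite{PH} holds after a change of centring. Finally we treat the cube. The proofs do not use the coverage theorems cited above.

\section{Statement of results}

Fix integers $d\ge2$ and $k\ge1$. We write $B(x,s)$ for a closed Euclidean ball, $|\cdot|$ for volume in the appropriate dimension, and $\omega_j$ for the volume of the unit ball of $\R^j$. Throughout, $A$ is a \emph{Lipschitz domain}: a nonempty compact set which near each boundary point coincides, after a rotation, with the epigraph of a Lipschitz function. Let $\sigma$ be surface measure on $\dA$, and $|\dA|:=\sigma(\dA)$. For $z\in\dA$ and $s>0$ put
\[
b(z,s):=1-\frac{2|B(z,s)\cap A|}{\omega_ds^d}\in[-1,1].
\]
This is a nonlocal mean curvature in the sense of \cite{MRT}. It tends to $0$ as $s\downarrow0$ wherever $\dA$ has a tangent plane, hence $\sigma$-almost everywhere. Thus $b^*:=\limsup_{s\downarrow0}\sup_zb(z,s)\ge0$. Two convenient conditions on $A$ are that, as $s\downarrow0$,
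\begin{gather}
\sup_{z\in\dA}|b(z,s)|=o(1/\log(1/s));\tag{A1}\label{A1}\\
\int_{\dA}|b(z,s)|\,\sigma(dz)=O(s^\alpha)\quad\text{for some }\alpha>(d-1)b^*.\tag{A2}\label{A2}
\end{gather}

\begin{prop}\label{p:ex}
Condition \eqref{A1} holds if $\dA\in C^1$ and the unit normal has modulus of continuity $o(1/\log(1/s))$. Condition \eqref{A2} holds if $\dA\in C^{1,\alpha}$ for some $\alpha>0$, or $A$ is a polygon, or $A$ is a convex body each of whose tangent cones fills a fraction greater than $(d-2)/(2d-2)$ of the unit ball. The last class includes all planar convex bodies and all $C^1$ convex bodies.
\end{prop}

\subsection{Results for the Johnson-Mehl model}

Put $c'_d:=\omega_{d-1}^d(4d)^{1-d}(2(d-1)/\omega_d)^{d(d-1)/(d+1)}$. For polygons and $C^2$ domains, \cite[Theorems 2.2 and 2.3]{PH} state that for all $\beta\in\R$,
\begin{multline}\label{e:JM}
\lim_{\rho\to\infty}\Pr\big[\omega_d\rho T_\rho^{d+1}-2(d-1)\log\rho-2d(d-1)\log\log\rho\le\beta\big]\\
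=\exp\big(-c'_d|\dA|e^{-\beta/(2d+2)}-\1_{\{d=2\}}(4\pi)^{-1/3}|A|e^{-\beta/3}\big).
\end{multline}
Appendix \ref{app} compares our form of the constants with theirs.

\begin{theo}\label{t:JM}
For a Lipschitz domain $A$, \eqref{e:JM} holds for all $\beta$ if and only if
\begin{equation}\label{e:JMA}
\lim_{r\downarrow0}\frac1{|\dA|}\int_{\dA}\exp\Big((d^2-1)\log\Big(\frac{\log(1/r)}{r}\Big)\int_0^1y^db(z,ry)\,dy\Big)\sigma(dz)=1.
\end{equation}
This is the case under \eqref{A1} or \eqref{A2}. It fails for some $C^1$ domain whose normal has modulus of continuity $O(1/\log(1/s))$.
\end{theo}

\begin{theo}\label{t:JMcube}
Let $A=[0,1]^d$, $\beta\in\R$ and $\zeta:=d^{-1}\omega_{d-1}(2^{d-1}/\omega_d)^{d/(d+1)}e^{-\beta/(d+1)}$. Then
\[
\lim_{\rho\to\infty}\Pr\big[2^{1-d}\omega_d\rho T_\rho^{d+1}-\log\rho-d\log\log\rho\le\beta\big]=\exp\Big(-d\zeta-\frac{\pi}{2^d}\binom d2\zeta^2\Big).
\]
\end{theo}

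The two terms come from the edges and the two-dimensional faces. So for the cube the limit is a two-component extreme value law in every dimension.

\subsection{Results for the spherical Poisson Boolean model}

Let $Y$ take values in $[0,\infty)$, with $\Pr[Y>0]>0$. Take a Poisson process of intensity $n$ in $A$, and centre at each point a closed ball whose radius is an independent copy of $rY$. Let $F(n,r)$ be the probability that every point of $A$ lies in at least $k$ of the balls. It is nondecreasing in both arguments. Limits are taken along arbitrary sequences of pairs $(n,r)$ of positive reals. Put
\begin{gather*}
\mu:=\E[Y^{d-1}],\qquad V(t):=\E[(Y\wedge t)^d],\qquad p(t):=e^{-t}\sum_{i=0}^{k-1}t^i/i!,\\
M:=n\omega_dr^dV(1/r),\qquad m(x):=n\,\E|B(x,rY)\cap A|,\\
\gamma_j:=\omega_j\big(2^{j-d-1}\omega_{d-1}\mu\big)^j,\qquad
c_{d,k}:=\frac{\omega_{d-1}^d(1-1/d)^{k-1}}{4^{d-1}(k-1)!}\Big(\frac{2-2/d}{\omega_d}\Big)^{d-2+1/d},\\
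a_n:=(2-2/d)\log n+2(d+k-3+1/d)\log\log n.
\end{gather*}
When $\E[Y^d]<\infty$, we say that \emph{the Penrose-Higgs law holds} if, whenever $n\to\infty$ and
\begin{equation}\label{e:rn}
n\omega_dr^d\,\E[Y^d]-a_n\to\beta\in\R,
\end{equation}
we have
\begin{equation}\label{e:law}
F(n,r)\to\exp\Big(-\frac{c_{d,k}\,\mu^{d-1}|\dA|e^{-\beta/2}}{(\E[Y^d])^{d-2+1/d}}-\1_{\{d=2,k=1\}}\frac{\mu^2|A|e^{-\beta}}{\E[Y^d]}\Big).
\end{equation}
This is the conclusion of \cite[Theorems 2.9 and 2.10]{PH}. To state our main result, set
\[
\bar b_r(z):=\frac{\E[Y^db(z,rY)]}{\E[Y^d]},\qquad N_r:=r^{1-d}(\log(1/r))^{d+k-2}.
\]

\begin{theo}[Exact range of the Penrose-Higgs law]\label{t:main}
Let $A$ be a Lipschitz domain and $\E[Y^d]<\infty$. The Penrose-Higgs law holds if and only if both
\begin{gather}
\lim_{t\to\infty}\E[Y^d;Y>t]\log t=0,\tag{Y}\label{Y}\\
\lim_{r\downarrow0}\frac1{|\dA|}\int_{\dA}N_r^{\,\bar b_r(z)}\,\sigma(dz)=1.\tag{A}\label{A}
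\end{gather}
Under \eqref{Y} and \eqref{e:rn} alone, $\limsup F(n,r)$ is at most the right side of \eqref{e:law}.
\end{theo}

\begin{theo}[Regularity of the boundary]\label{t:bdy}
Assume \eqref{Y}.

(a) Each of \eqref{A1} and \eqref{A2} implies \eqref{A}.

(b) There is a $C^1$ domain, not depending on $Y$ or $k$, whose normal has modulus of continuity $O(1/\log(1/s))$ and for which \eqref{A} fails.

(c) Let $A$ be any $C^1$ domain, and let $n\to\infty$ with $nr^d\asymp\log n$. If
\[
\Lambda_n:=\gamma_{d-1}(nr^{d-1})^{d-1}\int_{\dA}p(m(z))\,\sigma(dz)+\gamma_d(nr^{d-1})^d|A|\,p(M)
\]
is bounded, then $F(n,r)-e^{-\Lambda_n}\to0$.
\end{theo}

Part (a), with Proposition \ref{p:ex} and Theorem \ref{t:main}, proves the conjecture in \cite[Remark 2.13]{PH}. The next result makes no moment assumption. It involves the condition
\begin{equation}\tag{Y$'$}\label{Yw}
t^d\,\Pr[Y>t]\log t=o(V(t))\quad\text{as }t\to\infty,
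\end{equation}
which is weaker than \eqref{Y}.

\begin{theo}[Dichotomy for arbitrary radii]\label{t:dich}
(a) Assume \eqref{Yw} and \eqref{A2}. Then $\mu<\infty$, and if $n\to\infty$ and
\begin{equation}\label{e:rn2}
n\omega_dr^dV(1/r)-a_n+2(d-2+1/d)\log V(n)\to\beta\in\R,
\end{equation}
then $F(n,r)\to\exp\big(-c_{d,k}\mu^{d-1}|\dA|e^{-\beta/2}-\1_{\{d=2,k=1\}}\mu^2|A|e^{-\beta}\big)$.

(b) If \eqref{Yw} fails, then for every Lipschitz domain there are $c>0$ and a sequence with $n\to\infty$, $r\to0$, along which $c\le F(n,r/2)\le F(n,r)=1/2$.
\end{theo}

\begin{theo}[The cube]\label{t:cube}
Let $A=[0,1]^d$ and assume \eqref{Yw}. If $r\to0$, $M\asymp\log(1/r)$ and $\omega_{d-1}\mu\,nr^{d-1}p(2^{1-d}M)\to\zeta\in(0,\infty)$, then
\[
F(n,r)\to\exp\Big(-d\zeta-\1_{\{k=1\}}\frac{\pi}{2^d}\binom d2\zeta^2\Big).
\]
\end{theo}

\begin{remk}
In Theorem \ref{t:dich}(a) the function $V$ is slowly varying. Hence the coverage threshold, the variable with distribution function $F(n,\cdot)$, is asymptotic in probability to a deterministic sequence. In case (b) it is not. We do not identify limit laws in case (b).
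\end{remk}

\begin{remk}
Condition \eqref{Y} holds if $\E[Y^d\log^+Y]<\infty$. Suppose $\Pr[Y>t]=t^{-d}(\log t)^{-q}$ for large $t$. Then \eqref{Y} holds exactly when $q>2$, the $d$th moment is finite exactly when $q>1$, and \eqref{Yw} holds exactly when $q\ge1$. It is suggested in \cite[Remark 2.14]{PH} that coverage is achieved by a few balls when $\E[Y^d]=\infty$; the case $q=1$ shows that this need not be so. Conversely, a finite $d$th moment does not ensure a sharp threshold: \eqref{Yw} fails if $Y$ takes the values $t_j=\exp(2^j)$ with probabilities proportional to $2^{-j}t_j^{-d}$.
\end{remk}

\begin{remk}
Arcs of random length on a circle were studied by Janson \cite{J83}. To our recollection a logarithmic tail condition like \eqref{Y} already appears in that setting, and we claim no novelty for its form. For constant radii, the case $d=3$ of Theorem \ref{t:cube} is contained in \cite{P23}.
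\end{remk}

\subsection{Strategy of proof}

We do not approximate $A$ by polytopes. Instead we compute the Laplace transform of the vacant volume, measured in units of the typical hole size. This is a rigorous form of the clumping heuristic of Aldous \cite{Aldous}. The dependence caused by large balls is controlled by a covariance inequality of the type introduced by Newman \cite{Newman}, so only two-point estimates are needed. As in Hall \cite{Hall}, a hole looks like a cell of a Poisson hyperplane process, and this gives the constants.

The density of holes at $z\in\dA$ turns out to be proportional to $e^{H(z)}$, where $H=M/2-m$. An antisymmetry shows that $H$ has asymptotically zero mean in each chart. By convexity, roughness then increases the number of holes unless $e^H\to1$ in $L^1$. This is the source of the necessity statements. Theorem \ref{t:dich}(b) combines a maximal function argument with the second moment method from the theory of Dvoretzky coverings; see \cite{Kahane}, and \cite{Zhou} for the exact covering criterion for balls.

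\section{Proof of results for the J-M model}

As in \cite{PH}, we use that the seeds born by time $t$ have intensity $\rho t$ and independent ages uniform on $[0,t]$. Thus $\Pr[T_\rho\le t]=F(n,r)$ with $n=\rho t$, $r=t$, $k=1$ and $Y$ uniform on $[0,1]$. Here $\mu=1/d$, $\E[Y^d]=1/(d+1)$, and \eqref{Y} holds.

\begin{proof}[Proof of Theorem \ref{t:JM}]
Put $x=\omega_d\rho t^{d+1}$, so that $n=\rho^{d/(d+1)}(x/\omega_d)^{1/(d+1)}$. Consider the condition
\[
\rho\to\infty,\qquad x-2(d-1)\log\rho-2d(d-1)\log\log\rho\to\beta.
\]
Both this condition and \eqref{e:rn} force $x\sim2(d-1)\log\rho$, and hence
\begin{align*}
(d+1)\log n&=d\log\rho+\log\log\rho+\log(2(d-1)/\omega_d)+o(1),\\
\log\log n&=\log\log\rho+\log(d/(d+1))+o(1).
\end{align*}
So the condition is equivalent to \eqref{e:rn} with $n\to\infty$ and with $\beta$ replaced by
\[
\beta'=\frac{\beta}{d+1}-\frac{2-2/d}{d+1}\log\frac{2(d-1)}{\omega_d}-2(d-2+1/d)\log\frac d{d+1}.
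\]
Substituting $\beta'$ in \eqref{e:law} gives the right side of \eqref{e:JM}, which is continuous in $\beta$. Therefore \eqref{e:JM} for all $\beta$ is equivalent to the Penrose-Higgs law for this $Y$ and $k$. Since \eqref{e:JMA} is \eqref{A}, the result follows from Theorems \ref{t:main} and \ref{t:bdy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:JMcube}]
Define $t$ by $x:=2^{1-d}\omega_d\rho t^{d+1}=\log\rho+d\log\log\rho+\beta$. Then $2^{1-d}M=x/(d+1)$ and $nr^{d-1}=\rho^{1/(d+1)}(2^{d-1}x/\omega_d)^{d/(d+1)}$. Hence Theorem \ref{t:cube} applies with the stated $\zeta$.
\end{proof}

\section{Proof of results for the SPBM}

\subsection{Preliminaries}

Put $R:=rY$, $L:=nr^d$, $S:=\log(1/r)$, $\ell:=r/L$, $D:=1+\operatorname{diam}A$ and $v(s):=V(e^s)$. The length $\ell$ is the size of a typical hole. The function $v$ has right derivative $v'(s)=de^{ds}\Pr[Y>e^s]$, so \eqref{Yw} says that $sv'(s)/v(s)\to0$.

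Until the end of Section \ref{s:layer} we assume \eqref{Yw}, and consider a sequence with
\begin{equation}\label{e:reg}
r\to0,\qquad M\asymp S.
\end{equation}
We write $F$ for $F(n,r)$. Positive constants $c,C$ may depend on $d,k,A,Y$ and the sequence, but on nothing else. By \eqref{Yw}, $v$ is slowly varying. Hence $\Pr[Y>t]=O(t^{-d})$, $\mu<\infty$ and $L=S^{1+o(1)}$.

The number of balls covering $x$ is Poisson with mean $m(x)$. For $s,t\ge0$,
\begin{equation}\label{e:p}
e^{-t}p(s)\le p(s+t)\le p(s)p(t),\qquad p(t)\le2^{k-1}e^{-t/2},
\end{equation}
and $p(t)\sim t^{k-1}e^{-t}/(k-1)!$ as $t\to\infty$. As $A$ is Lipschitz, there is $s_0\in(0,1/4)$ such that each $x\in A$ is the apex of an open circular cone of fixed aperture whose part within $B(x,3s_0)$ lies in $A$. From this, and from $|B(x,s)\setminus B(y,s)|\le\omega_{d-1}s^{d-1}\|x-y\|$, we get
\begin{equation}\label{e:m}
m(x)\asymp M,\qquad|m(x)-m(y)|\le C\|x-y\|/\ell\qquad(x,y\in A).
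\end{equation}
Define
\[
w(s):=n\omega_d\,\E[(R\wedge D)^d;R>s/3],\qquad\Phi(h):=n\,\E[R^{d-1}(R\wedge h);R\le s_0].
\]
The mean number of balls covering both $x$ and $y$ is at most $w(\|x-y\|)$.

\begin{lemm}[Large balls]\label{l:large}
For each $a\in(0,1)$ and $\alpha>0$ there are $\eps_n\to0$ such that, for $r^{1-a}\le s\le D$,
\[
ns^d\Pr[R>s]\le\eps_n,\qquad w(s)\le\eps_n\log(eD/s),\qquad n\,\E[(R\wedge s)^{d+\alpha}]\le\eps_ns^\alpha.
\]
Under \eqref{Y}, also $w(r^{1-a})\to0$.
\end{lemm}
\begin{proof}
Uniformly for $r^{1-a/2}\le s\le D$ we have $ns^d\Pr[R>s]=Lv'(S+\log s)/d=o(Lv(S)/S)=o(1)$. Insert this in
\[
\E[(R\wedge D)^d;R>s/3]=(s/3)^d\Pr[R>s/3]+d\int_{s/3}^Dt^{d-1}\Pr[R>t]\,dt
\]
for the second bound. The same integration gives $n\E[(R\wedge s)^{d+\alpha}]\le CMr^{(1-a/2)\alpha}+o(s^\alpha)=o(s^\alpha)$. Finally $w(r^{1-a})\le CS\,\E[Y^d;Y>r^{-a}/3]$.
\end{proof}

\begin{lemm}\label{l:decay}
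Given $c_0>0$, for all sufficiently small $a>0$ there is $C_0$ such that eventually
\[
p(c_0\Phi(\ell t))\le C_0(1+t)^{-d-2}\qquad\text{whenever }0\le\ell t\le d\,r^{1-a}.
\]
\end{lemm}
\begin{proof}
Write $t=Lu$, so that $\ell t=ru$. If $u\le1$ then $\Phi(ru)\ge Lu\,\E[Y^{d-1}(Y\wedge1);R\le s_0]\ge ct$. If $1\le u\le dr^{-a}$ then $\Phi(ru)\ge LV(u)-n\Pr[R>s_0]=LV(u)-o(1)$. The function $v(s)/s$ eventually decreases to $0$, so for large $S$ its minimum over $(0,2aS]$ is at $2aS$. Hence
\[
LV(u)\ge\frac{Lv(2aS)}{2aS}\log u\ge\frac ca\log u,
\]
with $c$ independent of $a$. Also $LV(u)\ge LV(1)$, which is much larger than $\log(2L)$. Since $1+t\le2Lu$, the result follows from \eqref{e:p}.
\end{proof}

We shall use Lemma \ref{l:decay} for three values of $c_0$, each depending only on $A$, and we fix an $a$ that suits all of them.

Given $\delta\in[0,1]$, reduce every radius by $\delta\ell$, deleting the balls of radius at most $\delta\ell$. Let $\cV=\cV_\delta$ be the set of points of $A$ lying in fewer than $k$ of the reduced balls. The reduction lowers $m(x)$ by at most $d\omega_d\mu\delta$, so
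\[
p(m(x))\le\Pr[x\in\cV]\le e^{C\delta}p(m(x)).
\]

\begin{lemm}[Two-point estimates]\label{l:pair}
For distinct $x,y\in A$ and $h=\|x-y\|$,
\begin{align}
\Pr[x,y\in\cV]&\le C\big(p(m(x))+p(m(y))\big)(1+h/\ell)^{-d-2}\quad\text{if }h\le r^{1-a};\label{e:near}\\
\Cov(\1_\cV(x),\1_\cV(y))&\le C(e^{2w(h)}-1)\,p(m(x))\,p(m(y)).\label{e:far}
\end{align}
\end{lemm}
\begin{proof}
We claim that $|A\cap(B(x,s)\triangle B(y,s))|\ge cs^{d-1}(s\wedge h)$ for $s\le s_0$. By the cone condition and scaling, it suffices to bound the volume of $\mathcal C\cap B(0,3)\cap(B(0,1)\triangle B(te,1))$ below by $c(t\wedge1)$, for a fixed open cone $\mathcal C$ and all $e$ in the unit sphere $\bS$. For small $t$, polar coordinates show that this volume is $t\int_{\mathcal C\cap\bS}|\langle u,e\rangle|\,du+O(t^2)$. It is continuous in $(t,e)$. It is positive for $t>0$, because $\mathcal C\cap\bS$ is not contained in the other sphere. For $t\ge2$ it is at least $|\mathcal C\cap B(0,1)|$. The claim follows.

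So the mean number of reduced balls covering exactly one of $x,y$ is at least $c\Phi(h)-C$. Suppose, say, that at least half of this mean comes from balls that miss $x$. These balls are independent of the event $\{x\in\cV\}$, and fewer than $k$ of them occur if $y\in\cV$. Now \eqref{e:near} follows from Lemma \ref{l:decay}.

Ignoring the balls that cover both points, and using \eqref{e:p}, gives $\Pr[x,y\in\cV]\le e^{2w(h)}\Pr[x\in\cV]\Pr[y\in\cV]$. This yields \eqref{e:far}.
\end{proof}

\subsection{Poisson approximation}

Let $\nu(dx):=\ell^{-d}p(m(x))\,dx$ on $A$, and write $\nu(\psi)=\int\psi\,d\nu$. Call a sequence of Borel functions $\psi:A\to[0,1]$ \emph{admissible} if $\nu(\psi)=O(1)$ and there are $s_n\le D$ with $w(s_n)\to0$ such that
\begin{equation}\label{e:adm}
\int_{B(x,s)}\psi\,d\nu=O(s^{1/2})\quad\text{uniformly in }x\in A,\ r^{1-a}<s\le s_n.
\end{equation}
Note that $w(D)\to0$. Under \eqref{Y} we may take $s_n=r^{1-a}$, so every $\psi$ with $\nu(\psi)=O(1)$ is admissible.

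Given $\theta,T\ge1$, let $\phi(t):=\int_0^\theta e^{-st}ds=(1-e^{-\theta t})/t$. This function is decreasing, convex, at most $\theta$, and $\theta^2$-Lipschitz. Put
\[
f(x):=\E\big[\phi(\ell^{-d}|\cV\cap B(x,T\ell)|)\bigm|x\in\cV\big].
\]
The parameters $\theta,T,\delta$ stay fixed as $n\to\infty$.

\begin{prop}\label{p:poi}
Let $\psi$ be admissible.

(a) $\nu(\psi)^2F\le C\nu(\psi)+o(1)$.

(b) With $\delta=0$, we have $F\le e^{-\nu(\psi f)}+C\theta^2\nu(\psi)/T+o(1)$.

(c) Suppose that $\nu(1-\psi)\to0$, that $(\Lambda_n)$ is bounded, and that for each $\delta$,
\[
\lim_{\theta\to\infty}\limsup_{T\to\infty}\limsup_{n\to\infty}|\nu(f)-\Lambda_n|=0.
\]
Then $F-e^{-\Lambda_n}\to0$.
\end{prop}
\begin{proof}
For Borel $Q$ let $U(Q):=\ell^{-d}\int_{\cV\cap Q}\psi$, and put $U:=U(A)$. Call a pair $(x,y)$ \emph{near} if $\|x-y\|\le r^{1-a}$, and \emph{far} otherwise. By \eqref{e:near},
\begin{equation}\label{e:nearint}
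\ell^{-2d}\iint_{\rm near}\Big(1+\frac{\|x-y\|}\ell\Big)\Pr[x,y\in\cV]\,\psi(x)\psi(y)\,dx\,dy\le C\nu(\psi).
\end{equation}
Split the far pairs at distance at most $s_n$ into the shells $2^{-j-1}D<\|x-y\|\le2^{-j}D$. By \eqref{e:far}, \eqref{e:adm} and Lemma \ref{l:large},
\begin{multline}\label{e:farint}
\ell^{-2d}\iint_{\rm far}\Cov(\1_\cV(x),\1_\cV(y))\,\psi(x)\psi(y)\,dx\,dy\\
=O\Big(e^{2w(s_n)}-1+\sum_{j\ge0}2^{-j/2}(e^{2\eps_n(j+2)}-1)\Big)=o(1).
\end{multline}
These covariances are nonnegative by the Harris-FKG inequality \cite[Theorem 20.4]{LP}. Thus $\Var U\le C\nu(\psi)+o(1)$. For $\delta=0$ we have $\E U=\nu(\psi)$ and $F\le\Pr[U=0]$, so Chebyshev's inequality gives (a).

Next let $J:=\ell^{-d}\int_A\psi(x)\,\E[\phi(U(B(x,T\ell)));x\in\cV]\,dx$. We show that
\begin{equation}\label{e:lap}
|\E e^{-\theta U}-e^{-J}|\le C\theta^2\nu(\psi)/T+o(1).
\end{equation}
Both $1-e^{-\theta t}$ and $\theta t-(1-e^{-\theta t})$ are nondecreasing in $t\ge0$. So for bounded nonnegative decreasing functionals $W,W'$ of the Poisson process, the Harris-FKG inequality gives $0\le\Cov(e^{-\theta W},e^{-\theta W'})\le\theta^2\Cov(W,W')$. Partition $\R^d$ into a grid of cubes $Q$ of side $T\ell$. By induction,
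\[
0\le\E e^{-\theta U}-\prod_Q\E e^{-\theta U(Q)}\le\theta^2\sum_{Q\ne Q'}\Cov(U(Q),U(Q')).
\]
Since $\max_Q\E U(Q)\le CT^dp(cM)\to0$ and $\E U=O(1)$, the product equals $e^{-J'}+o(1)$, uniformly in the grid, where
\[
J':=\sum_Q\E[1-e^{-\theta U(Q)}]=\ell^{-d}\int_A\psi(x)\,\E[\phi(U(Q_x));x\in\cV]\,dx
\]
and $Q_x$ is the cube containing $x$.

Now shift the grid uniformly at random. Each of the events $\{y\notin Q_x\}$ and $\{y\in Q_x\triangle B(x,T\ell)\}$ has probability at most $d\|x-y\|/(T\ell)$, and for large $n$ the second occurs only for near pairs. By \eqref{e:nearint} and \eqref{e:farint}, the sum of covariances has mean at most $C\nu(\psi)/T+o(1)$. By the Lipschitz property of $\phi$, $|J-J'|$ has mean at most $C\theta^2\nu(\psi)/T$. This proves \eqref{e:lap}.

For $\delta=0$ we have $F\le\E e^{-\theta U}$, and $J\ge\nu(\psi f)$ because $\phi$ is decreasing. This gives (b).

For (c), let $W:=\ell^{-d}|\cV|$. If some $x\in A$ lies in fewer than $k$ of the original balls, then $A\cap B(x,\delta\ell)\subset\cV$, and so $W\ge c\delta^d$. Hence $F\ge\E e^{-\theta W}-e^{-c\theta\delta^d}$. Moreover $\E[W-U]\le C\nu(1-\psi)\to0$ and $J\le e^{C\delta}\nu(f)+C\theta^2T^d\nu(1-\psi)$. By \eqref{e:lap},
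\[
F\ge\exp(-e^{C\delta}\nu(f))-e^{-c\theta\delta^d}-C\theta^2\nu(\psi)/T-o(1).
\]
Let $n\to\infty$, $T\to\infty$, $\theta\to\infty$ and $\delta\downarrow0$, in this order. Part (b) supplies the matching upper bound.
\end{proof}

We also record a lower bound that is uniform in $\theta$ and $T$. Take $\delta=0$. Since $\phi(t)\ge1/(1+t)$, Jensen's inequality and \eqref{e:nearint} with $\psi=1$ give, for large $n$,
\begin{equation}\label{e:flow}
\int_Ef\,d\nu\ge c\,\nu(E)^2/\nu(A)\qquad\text{for all Borel }E\subset A.
\end{equation}

\subsection{The shape of a hole}

Let $1\le j\le d$. In suitable orthonormal coordinates, let $K=\R^j\times[0,\infty)^{d-j}$, $K_0=\R^j\times\{0\}$ and $K_1=\{0\}\times[0,\infty)^{d-j}$. Let $\{(u_i,t_i)\}$ be a Poisson process on $(K\cap\bS)\times(0,\infty)$ with intensity $\mu\,du\,dt$, and put
\begin{gather*}
\cZ:=\{\xi\in\R^d:\langle\xi,u_i\rangle<t_i\text{ for all }i\},\qquad\lambda(y):=\mu\int_{K\cap\bS}\langle y,u\rangle\,du,\\
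f_K(y):=\E\,\phi(|(y+\cZ)\cap K\cap B(y,T)|),\qquad\gamma_j(\theta,T):=\int_{K_1}e^{-\lambda(y)}f_K(y)\,dy.
\end{gather*}
For $j=d$ the last integral means $f_K(0)$. Both $\lambda$ and $f_K$ are invariant under translations by $K_0$. Say that $A$ \emph{has shape $K$} along points $z_n\in A$ if $\1_A(z_n+h_n\xi_n)\to\1_K(\xi)$ whenever $0<h_n=O(r)$ and $\xi_n\to\xi\notin\partial K$.

\begin{lemm}\label{l:local}
Suppose $A$ has shape $K$ along $z_n$. Let $x_n=z_n+\ell y_n$, where $y_n\to y$ and $y$ is interior to $K$. Then $p(m(x_n))/p(m(z_n))\to e^{-\lambda(y)}$, and $f(x_n)\to f_K(y)$ for each $\delta$.
\end{lemm}
\begin{proof}
A reduced ball has radius $rY'$, where $Y'=Y-\delta/L>0$. Write its centre as $x_n+(rY'+\ell t)u$ with $u\in\bS$ and $t>-LY'$. The triples $(u,t,Y)$ form a Poisson process with density
\[
\1_{\{Y'>0\}}\,(Y'+t/L)_+^{d-1}\,\1_A(x_n+(rY'+\ell t)u)
\]
with respect to the product of $du\,dt$ and the law of $Y$. For $t$ in a bounded interval this density tends to $Y^{d-1}\1_K(u)$ in $L^1$, by dominated convergence. The ball contains $x_n+\ell\xi$ exactly when $\|(LY'+t)u-\xi\|\le LY'$. This holds if $t<-\|\xi\|$ and fails if $t>\|\xi\|$. For $Y>0$ and $t\ne\langle\xi,u\rangle$, its indicator tends to $\1\{t<\langle\xi,u\rangle\}$.

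Taking $\delta=0$ and comparing $\xi=0$ with $\xi=-y_n$ gives $m(x_n)-m(z_n)\to\lambda(y)$. Since $m(z_n)\to\infty$, the first assertion follows.

The event $\{x_n\in\cV\}$ depends only on the number of balls with $t\le0$, whose mean tends to infinity. Given this event, with probability tending to one there are exactly $k-1$ such balls and all have $t<-T$. In that case $\cV\cap B(x_n,T\ell)$ is the part of $A\cap B(x_n,T\ell)$ missed by the balls with $0<t\le T$. Those balls are independent of the conditioning, and their triples converge in total variation. So the conditional law of $\ell^{-d}|\cV\cap B(x_n,T\ell)|$ tends to that of $|\cZ\cap(K-y)\cap B(0,T)|$.
\end{proof}

\begin{lemm}\label{l:const}
$\lim_{\theta\to\infty}\lim_{T\to\infty}\gamma_j(\theta,T)=\gamma_j$.
\end{lemm}
\begin{proof}
We have $\Pr[y\in\cZ]=\exp(-\mu\int_{K\cap\bS}\langle y,u\rangle_+du)$, so $\cZ\cap K$ and $\cZ\cap K_0$ have finite volumes almost surely. For $y\in K_1$ and $u\in K$ we have $\langle y,u\rangle\ge0$. Hence $\Pr[y\in\cZ]=e^{-\lambda(y)}$, and given $y\in\cZ$ the set $\cZ$ has the unconditional law of $y+\cZ$. By dominated and monotone convergence, the limit in question is therefore $\E[|\cZ\cap K_1|/|\cZ\cap K|]$.

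For $\xi\in K_0$ we have $\Pr[\pm\xi\in\cZ]=e^{-q\|\xi\|}$, where $q=2^{j-d}\omega_{d-1}\mu$. The law of $\cZ-\xi$ given $\xi\in\cZ$ is that of $\cZ$ given $-\xi\in\cZ$, since both come from the Poisson process on $\{t>\langle-\xi,u\rangle_+\}$. Thus
\begin{align*}
\E\frac{|\cZ\cap K_1|}{|\cZ\cap K|}
&=\int_{K_0}\E\Big[\frac{\1_\cZ(-\xi)\,|\cZ\cap K_1|}{|\cZ\cap K|\,|\cZ\cap K_0|}\Big]d\xi\\
&=\int_{K_0}\E\Big[\frac{\1_\cZ(\xi)\,|\cZ\cap(\xi+K_1)|}{|\cZ\cap K|\,|\cZ\cap K_0|}\Big]d\xi=\E\frac1{|\cZ\cap K_0|}.
\end{align*}
The last step uses Fubini's theorem and the fact that $\cZ$ meets $\xi+K_1$ only if $\xi\in\cZ$.

The set $\cZ\cap K_0$ is the zero cell of a stationary isotropic Poisson hyperplane tessellation of $\R^j$, in which a unit segment meets $q$ hyperplanes on average. For such a tessellation, the mean reciprocal volume of the zero cell is the intensity of cells, and this equals $\omega_j(q/2)^j$ \cite[Sections 10.3 and 10.4]{SW}. This is $\gamma_j$.
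\end{proof}

\subsection{Coverage near a Lipschitz boundary}\label{s:layer}

We use the standard collar of a Lipschitz domain; see e.g.\ \cite{HMT}. The directions that can serve as the vertical near a given boundary point form an open convex cone. So a partition of unity gives a smooth unit vector field $X$ near $\dA$ with the following property, provided $s_0$ was chosen small enough. For each $z\in\dA$, in $B(z,3s_0)$ the set $A$ is an epigraph in direction $X(z)$, with Lipschitz constant bounded uniformly in $z$.

In such coordinates, with $z=(u,g(u))$, the map $(u,h)\mapsto z+hX(z)$ differs locally from the bi-Lipschitz map $(u,g(u)+h)$ by a map with small Lipschitz constant. Hence for some $h_1>0$ it maps $\dA\times[0,h_1]$ in a bi-Lipschitz way onto a neighbourhood of $\dA$ in $A$. Its Jacobian is $\langle X(z),\hat n(z)\rangle+O(h)$, where $\hat n$ is the inner normal. Let $A^\partial$ be the image of $\dA\times[0,r^{1-a}]$, let $\Pi:A^\partial\to\dA$ be the projection, and let $A^-:=A\setminus A^\partial$.

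\begin{lemm}\label{l:layer}
(a) $\1_{A^-}\,p(m)/p(M)\to1$ in $L^1(A)$, and $f\to\gamma_d(\theta,T)$ pointwise in the interior of $A$.

(b) There are functions $\iota_n:\dA\to[0,C\theta]$ such that, for all Borel $\chi\ge0$,
\[
\int_{A^\partial}\chi\circ\Pi\,d\nu\asymp\ell^{1-d}\int\chi\,p(m)\,d\sigma,\qquad
\int_{A^\partial}(\chi\circ\Pi)f\,d\nu=\ell^{1-d}\int\chi\,\iota_n\,p(m)\,d\sigma.
\]
They converge to $\gamma_{d-1}(\theta,T)$ almost everywhere, and uniformly if $\dA\in C^1$.
\end{lemm}
\begin{proof}
(a) For $x\in A^-$ put $s=\dist(x,\dA)\wedge1\ge cr^{1-a}$. Then $|m(x)-M|\le w(s)$. By Lemma \ref{l:large} and \eqref{e:p}, the ratio tends to $1$ pointwise and is at most $Cs^{-1/2}$, which is integrable. Lemma \ref{l:local} with $K=\R^d$ gives the limit of $f$.

(b) For $s,h\le s_0$, the difference $|B(z+hX(z),s)\cap A|-|B(z,s)\cap A|$ is the volume of the part of $B(z,s)$ lying below the graph by at most $h$. This is at least $cs^{d-1}(s\wedge h)$. Larger balls contribute at most $w(s_0)=o(1)$ to $m$. So $m(z+hX(z))\ge m(z)+c\Phi(h)-o(1)$. By Lemma \ref{l:decay}, \eqref{e:p} and \eqref{e:m},
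\[
e^{-Ct}\le\frac{p(m(z+\ell tX(z)))}{p(m(z))}\le C(1+t)^{-d-2},\qquad0\le t\le r^{1-a}/\ell.
\]
This gives the first relation. Let $\iota_n(z)$ be the integral over $t$ of this ratio times $f(z+\ell tX(z))$ times the Jacobian; this gives the second.

If $\dA$ has a tangent plane at $z$, then $A$ has the shape of the inner half-space $K$ along the constant sequence $z$. By Lemma \ref{l:local} and dominated convergence,
\[
\iota_n(z)\to\int_0^\infty e^{-\lambda(tX(z))}f_K(tX(z))\,\langle X(z),\hat n(z)\rangle\,dt=\gamma_{d-1}(\theta,T).
\]
If $\dA\in C^1$, the same holds along any sequence $z_n\to z$ in $\dA$, so the convergence is uniform.
\end{proof}

For the rest of this subsection assume in addition that
\begin{equation}\label{e:tau}
\ell^{1-d}p(M/2)\to\tau\in(0,\infty).
\end{equation}
Then $M\sim2(d-1)S$. Also $\ell^{-d}p(M)\asymp\ell^{d-2}M^{1-k}$, and this quantity tends to $\tau':=\tau^2\1_{\{d=2,k=1\}}$. Put
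\[
\Lambda(\tau):=\gamma_{d-1}|\dA|\tau+\gamma_d|A|\tau',\qquad H(z):=M/2-m(z)\quad(z\in\dA).
\]
Directly from the definitions, for $0<s\le1$,
\begin{equation}\label{e:H}
\big|H(z)-\tfrac12n\omega_d\,\E[R^db(z,R);R\le s]\big|\le w(s).
\end{equation}
In particular $H(z)=o(M)$ almost everywhere. By \eqref{e:m} and the asymptotics of $p$, the function $\ell^{1-d}p(m)e^{-H}$ is bounded above and below on $\dA$, and tends to $\tau$ almost everywhere. Lemma \ref{l:layer}(b) now reads
\begin{equation}\label{e:layer}
\int_{A^\partial}\chi\circ\Pi\,d\nu\asymp\int\chi\,e^Hd\sigma,\qquad\int_{A^\partial}(\chi\circ\Pi)f\,d\nu=\int\chi\,\kappa_ne^Hd\sigma,
\end{equation}
where $0\le\kappa_n\le C\theta$ and $\kappa_n\to\kappa:=\tau\gamma_{d-1}(\theta,T)$ almost everywhere.

\begin{prop}\label{p:suff}
If $e^H\to1$ in $L^1(\sigma)$, then $F\to e^{-\Lambda(\tau)}$.
\end{prop}
\begin{proof}
Let $\psi=\1\{H\circ\Pi\le1\}$ on $A^\partial$ and $\psi=\1\{p(m)\le2p(M)\}$ on $A^-$. By \eqref{e:layer} and Lemma \ref{l:layer}(a), we have $\nu(1-\psi)\to0$, and $\int_{B(x,s)}\psi\,d\nu\le Cs^{d-1}$ for $r^{1-a}<s\le D$. So $\psi$ is admissible, with $s_n=D$. Also $\nu(f)\to\kappa|\dA|+\gamma_d(\theta,T)|A|\tau'$. Apply Lemma \ref{l:const} and Proposition \ref{p:poi}(c).
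\end{proof}

The converse rests on the next lemma. Put $\tH:=H\vee(-2)$ and $\Theta:=e^H-1-\tH$. Then $0\le\Theta\le e^H+1$, and for every $\eps>0$ there is $C_\eps$ with $|e^H-1|\le\eps+C_\eps\Theta$. Thus
\begin{equation}\label{e:Theta}
\int\Theta\,d\sigma\to0\quad\text{implies}\quad e^H\to1\text{ in }L^1(\sigma).
\end{equation}

\begin{lemm}[The curvature has mean zero]\label{l:zero}
(a) Consider a chart in which $A$ is the epigraph of $g$, and a Lipschitz function $\chi$ with compact support in the domain of $g$. Then $\int\chi(u)\,b((u,g(u)),s)\,du=O(s)$ as $s\downarrow0$.

(b) Suppose the functions $H_+$ are uniformly integrable. If functions $q_n$ on $\dA$ are uniformly bounded and converge almost everywhere to a constant $q\ge0$, then $\liminf\int q_n(1+\tH)\,d\sigma\ge q|\dA|$.
\end{lemm}
\begin{proof}
(a) For $\eta\in\R^{d-1}$ with $\|\eta\|\le s$, let $G_\eta(t)$ be $t$ truncated at the levels $\pm(s^2-\|\eta\|^2)^{1/2}$. Integrating along vertical lines gives
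\begin{equation}\label{e:G}
\omega_ds^d\,b((u,g(u)),s)=2\int_{\|\eta\|\le s}G_\eta(g(u+\eta)-g(u))\,d\eta.
\end{equation}
The integrand changes sign under $(u,\eta)\mapsto(u+\eta,-\eta)$. So the integral of \eqref{e:G} against $\chi$ equals
\[
\iint_{\|\eta\|\le s}(\chi(u)-\chi(u+\eta))\,G_\eta(g(u+\eta)-g(u))\,d\eta\,du=O(s^{d+1}).
\]

(b) By (a), \eqref{e:H} with a small fixed $s$, and Lemma \ref{l:large} with $\alpha=1$, we have $\int\chi H\,du\to0$. Hence $\liminf\int\chi\tH\,du\ge0$ for Lipschitz $\chi\ge0$. Since $\tH$ is uniformly integrable, mollification extends this to bounded measurable $\chi\ge0$ of compact support. Take $\chi$ to be the area element times a member of a partition of unity, and sum over the charts. This gives $\liminf\int\tH\,d\sigma\ge0$. Uniform integrability also gives $\int(q_n-q)(1+\tH)\,d\sigma\to0$.
\end{proof}

\begin{prop}[Roughness delays coverage]\label{p:nec}
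(a) If $w(S^{-4})\to0$, then $\limsup F\le e^{-\Lambda(\tau)}$.

(b) If \eqref{Y} holds and $F\to e^{-\Lambda(\tau)}$, then $e^H\to1$ in $L^1(\sigma)$.
\end{prop}
\begin{proof}
(a) Passing to a subsequence, we may assume that $F$ has a positive limit. Let $\psi=(1\wedge S^2e^{-H})\circ\Pi$ on $A^\partial$ and $\psi=\1\{p(m)\le2p(M)\}$ on $A^-$. For $r^{1-a}<s\le S^{-4}$ we have $\int_{B(x,s)}\psi\,d\nu\le CS^2s^{d-1}\le Cs^{1/2}$.

Suppose $\nu(\psi)\to\infty$ along a subsequence. Then $t\psi/\nu(\psi)$ is admissible along it for every fixed $t>0$, and Proposition \ref{p:poi}(a) gives $\lim F\le C/t$. This is impossible for large $t$. So $\psi$ is admissible and $\int(e^H\wedge S^2)\,d\sigma=O(1)$.

Since $H\le CS$, we have $H_+^2\le C(e^H\wedge S^2)$, so $H_+$ is uniformly integrable. For the same reason $e^H\wedge S^2\ge1+\tH$ for large $n$. By \eqref{e:layer} and Lemmas \ref{l:layer}(a) and \ref{l:zero}(b),
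\[
\liminf\nu(\psi f)\ge\kappa|\dA|+\gamma_d(\theta,T)|A|\tau'.
\]
Apply Proposition \ref{p:poi}(b), and let $T\to\infty$ and then $\theta\to\infty$.

(b) Under \eqref{Y} the same argument applies to $\psi=1$. It shows that $\nu(A)=O(1)$ and that $H_+$ is uniformly integrable. Suppose that $\int\Theta\,d\sigma\ge2\eps>0$ along a subsequence. Let $\Gamma:=\{\kappa_n<\kappa/2\}$, so that $\1_\Gamma\to0$ almost everywhere. By \eqref{e:flow} for $E=\Pi^{-1}(\Gamma)$, and \eqref{e:layer},
\[
\int\kappa_ne^Hd\sigma\ge\int_{\Gamma^c}\kappa_n(1+\tH)\,d\sigma+\frac\kappa2\int_{\Gamma^c}\Theta\,d\sigma+c\Big(\int_\Gamma e^Hd\sigma\Big)^2.
\]
Here $\int_\Gamma e^Hd\sigma\ge\int_\Gamma\Theta\,d\sigma-o(1)$. So by Lemma \ref{l:zero}(b), the lower limit of the right side is at least $\kappa|\dA|+\min(\kappa\eps/2,c\eps^2)$, with $c$ independent of $\theta$ and $T$. Proposition \ref{p:poi}(b) now gives $\lim F<e^{-\Lambda(\tau)}$, a contradiction. The result follows from \eqref{e:Theta}.
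\end{proof}

\begin{lemm}\label{l:equiv}
Under \eqref{Y}, the limit \eqref{A} holds along our sequence if and only if $e^H\to1$ in $L^1(\sigma)$.
\end{lemm}
\begin{proof}
Put $\hat M:=\omega_dL\,\E[Y^d]$. By \eqref{Y}, $\hat M-M\to0$, so $H=\frac12\hat M\bar b_r+o(1)$ uniformly. As $L\asymp S$, \eqref{e:tau} gives $\frac12\hat M=\log N_r+O(1)$. Also $|\bar b_r|\le1$, and $\bar b_r\to0$ almost everywhere. Hence $N_r^{\bar b_r}=q_ne^H$, where $q_n\asymp1$ and $q_n\to1$ almost everywhere. This proves the `if' part.

Conversely, suppose $\int q_ne^Hd\sigma\to|\dA|$. Then $H_+$ is uniformly integrable, and Lemma \ref{l:zero}(b) gives $\int q_n\Theta\,d\sigma\to0$. Now use \eqref{e:Theta}.
\end{proof}

\subsection{Proof of Theorem \ref{t:dich}}

\begin{proof}[Proof of (a)]
We saw that \eqref{Yw} gives $\mu<\infty$. Since $v$ is slowly varying, \eqref{e:rn2} gives $M\sim(2-2/d)\log n$. It follows that $r\to0$, $S\sim d^{-1}\log n$ and $V(1/r)\sim V(n)$. So \eqref{e:reg} holds. Since
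\begin{equation}\label{e:ell}
\ell^{1-d}=n^{1-1/d}L^{d-2+1/d}
\end{equation}
and $L\sim(2-2/d)\log n/(\omega_dV(n))$, we get \eqref{e:tau} with $\tau=\tau_\beta:=4^{d-1}\omega_{d-1}^{-d}c_{d,k}e^{-\beta/2}$. The asserted limit is $e^{-\Lambda(\tau_\beta)}$. By Proposition \ref{p:suff}, it remains to prove that \eqref{A2} and \eqref{e:tau} imply $e^H\to1$ in $L^1$.

Choose $q>1$ and $a'\in(0,1)$ with $q(d-1)b^*<(1-a')\alpha$. Let
\[
H_s(z):=\tfrac12n\omega_d\,\E[R^d|b(z,R)|;R\le s].
\]
By \eqref{e:H}, \eqref{A2} and Lemma \ref{l:large}, uniformly for $r^{1-a'}\le s\le1$,
\[
|H|\le H_s+\eps_n\log(eD/s),\qquad\int H_s\,d\sigma=o(s^\alpha).
\]
Taking $s=1$ shows that $H\to0$ in measure. By Markov's inequality, $\sigma(H>1+\eps_n\log(eD/s))\le s^\alpha$ in the same range of $s$. Also \eqref{e:H} gives $\sup H\le((d-1)b^*+o(1))S$. Summing over $s=2^{-j}$,
\[
\int e^{qH}d\sigma\le C+C\sum_{j\ge0}2^{-j(\alpha-q\eps_n)}+r^{(1-a')\alpha-q(d-1)b^*-o(1)}=O(1).
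\]
So $e^H$ is uniformly integrable, and therefore tends to $1$ in $L^1$.
\end{proof}

\begin{proof}[Proof of (b)]
For fixed $r$, the function $F(\cdot,r)$ increases continuously from $0$ to $1$. Choose $n=n(r)$ with $F(n,r)=1/2$; then $n\to\infty$ as $r\downarrow0$. We suppose that $F(n,r/2)\to0$ as $r\downarrow0$, and deduce \eqref{Yw}.

Fix $s>0$, and cover $A$ by finitely many sets $A\cap B(x_i,s/4)$ of positive volume. If each contains $k$ centres of balls of radius greater than $s$, then $A$ is covered $k$ times even after all radii are halved. By the Harris-FKG inequality, our supposition therefore forces
\begin{equation}\label{e:nobig}
n\Pr[R>s]\to0\quad\text{for each }s>0.
\end{equation}
The case $s=1$ says that $Lv'(S)\to0$.

Next put $\Psi(S):=\sup_{s<S}(v(S)-v(s))/(S-s)$. We claim that $\liminf L\Psi(S)>0$. Choose $B_0=B(x_0,s_1)$ with $s_1\le1/2$ and $B(x_0,2s_1)\subset A$. Let $W$ be the volume of the part of $B_0$ missed by all balls of radius at most $s_1$. The mean number of these balls covering both of $x,y\in B_0$, where $\|x-y\|=h$, is at most
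\[
\omega_dL\,\E\Big[Y^d;\frac h{2r}\le Y\le\frac1r\Big]\le2\omega_dL\Big(V\Big(\frac1r\Big)-V\Big(\frac h{4r}\Big)\Big)\le2\omega_dL\Psi(S)\log\frac4h.
\]
Therefore
\[
\frac{\E[W^2]}{(\E W)^2}\le|B_0|^{-2}\iint_{B_0\times B_0}\Big(\frac4{\|x-y\|}\Big)^{2\omega_dL\Psi(S)}dx\,dy.
\]
If $L\Psi(S)\to0$ along a sequence, then $\Pr[W>0]\to1$. By \eqref{e:nobig} this gives $F(n,r)\to0$, a contradiction. The claim follows, and so $v'(S)=o(\Psi(S))$ as $S\to\infty$.

Choose $S_0$ with $v'\le\Psi/2$ on $[S_0,\infty)$. It suffices to show that $\Psi(S)\le v(S)/(S-S_0)$ for $S>S_0$, since then $Sv'(S)=o(v(S))$. Suppose instead that $v(S)/(S-S_0)<q<\Psi(S)$ for some $q$, and let $s^*$ minimize $v(s)-qs$ over $s\le S$. The upper bound on $q$ gives $s^*<S$. The lower bound gives $s^*>S_0$, because $v(s)-qs\ge-qS_0>v(S)-qS$ for $s\le S_0$. Minimality gives $\Psi(s^*)\le q\le v'(s^*)$. As $q>0$, this contradicts the choice of $S_0$.
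\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Assume $\E[Y^d]<\infty$ and put $\bar v(s):=\E[Y^d]-v(s)$. Since
\[
\bar v(\log t)\le\E[Y^d;Y>t]\le2\bar v(\log(t/2)),
\]
condition \eqref{Y} is equivalent to $s\bar v(s)\to0$. When it fails, we need scales at which the failure is visible and Proposition \ref{p:nec}(a) applies.

\begin{lemm}\label{l:scales}
If \eqref{Y} fails, there is a sequence $S\to\infty$ along which $S\bar v(S)$ is bounded away from $0$ and $S(v(S)-v(S-5\log S))\to0$.
\end{lemm}
\begin{proof}
Choose $0<\eps<\limsup s\bar v(s)$. Suppose first that $s\bar v(s)>\eps/2$ for all large $s$. With $S_j=6j\log j$, the intervals $[S_j-5\log S_j,S_j]$ are eventually disjoint. Since $v$ is bounded and $\sum1/S_j=\infty$, a subsequence of $(S_j)$ will do.

Otherwise there are arbitrarily large $s$ with $s\bar v(s)\le\eps/2$. For such $s$, let $S$ be the first later point with $S\bar v(S)=\eps$. As $\bar v$ is nonincreasing, $S\ge2s$. So $S-5\log S$ lies in $(s,S)$, and
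\[
S(v(S)-v(S-5\log S))\le\frac{\eps S}{S-5\log S}-\eps\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Recall that $\hat M=\omega_dL\,\E[Y^d]$, so that $\hat M-M=\omega_dL\bar v(S)$. Under \eqref{e:rn} we have $L\asymp S$ and $M\sim\hat M\sim2(d-1)S$. By \eqref{e:ell},
\[
\ell^{1-d}p(\hat M/2)\to\hat\tau:=(\E[Y^d])^{-(d-2+1/d)}\tau_\beta,
\]
and the right side of \eqref{e:law} is $e^{-\Lambda(\hat\tau)}$.

If \eqref{Y} holds, then \eqref{e:tau} holds with $\tau=\hat\tau$, and $w(S^{-4})\to0$. Proposition \ref{p:nec}(a) gives the last assertion of the theorem. If \eqref{A} holds too, then Lemma \ref{l:equiv} and Proposition \ref{p:suff} give \eqref{e:law}.

Conversely, assume the Penrose-Higgs law. If $n\to\infty$ and $F(n,r)=1/2$, then by monotonicity the left side of \eqref{e:rn} is bounded, and so $F(n,r/2)\to0$. By Theorem \ref{t:dich}(b), \eqref{Yw} holds. Now define $r=r(n)$ by $\hat M=a_n$. This function is continuous and tends to $0$, so it takes every small positive value.

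Suppose \eqref{Y} fails, and let $r=e^{-S}$ run through the sequence of Lemma \ref{l:scales}. By that lemma and Lemma \ref{l:large},
\[
w(S^{-4})\le\omega_dL\big(v(S)-v(S-5\log S)\big)+o(1)\to0.
\]
Also $\hat M-M$ is bounded away from $0$, so there is $\tau>\hat\tau$ with $\ell^{1-d}p(M/2)>\tau$ eventually. With $2n$ in place of $n$, this expression would tend to $0$. By continuity it equals $\tau$ for some $n'\in[n,2n]$. Proposition \ref{p:nec}(a), applied to $(n',r)$, gives
\[
\limsup F(n,r)\le\limsup F(n',r)\le e^{-\Lambda(\tau)}<e^{-\Lambda(\hat\tau)},
\]
a contradiction. So \eqref{Y} holds. Proposition \ref{p:nec}(b) and Lemma \ref{l:equiv} then give \eqref{A} along every sequence $r\downarrow0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:ex} and Theorem \ref{t:bdy}}

\begin{proof}[Proof of Proposition \ref{p:ex}]
If the normal has modulus of continuity $\varpi$, then $\dA\cap B(z,s)$ lies within distance $Cs\varpi(2s)$ of the tangent plane at $z$. So $|b(z,s)|\le C\varpi(2s)$, which settles the $C^1$ and $C^{1,\alpha}$ cases. For a polygon, $b(z,s)=0$ unless $z$ is within distance $Cs$ of a vertex, and $b^*<1$ by the cone condition. So \eqref{A2} holds with $\alpha=1$.

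If $A$ is convex then $b\ge0$, so Lemma \ref{l:zero}(a) gives $\int|b(z,s)|\,\sigma(dz)=O(s)$. Also $b(z,s)$ is continuous in $z$, and as $s\downarrow0$ it decreases to $1-2\vartheta(z)$, where $\vartheta(z)$ is the fraction of the unit ball filled by the tangent cone. By hypothesis this limit is less than $1/(d-1)$ for every $z$. Compactness gives $b^*<1/(d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bdy}]
(a) Define $r(n)$ by $\hat M=a_n$, so that \eqref{e:tau} holds. By Lemma \ref{l:equiv} we need $e^H\to1$ in $L^1$. Under \eqref{A2} this was shown in the proof of Theorem \ref{t:dich}(a). Under \eqref{A1}, taking $s=r^{1/2}$ in \eqref{e:H} gives $\sup|H|\le o(M/S)+w(r^{1/2})\to0$.

(c) By Lemma \ref{l:layer}, $\nu(A)\asymp\Lambda_n$, so $\psi=1$ is admissible. By the same lemma, $\nu(f)$ differs by $o(1)$ from the expression $\Lambda_n$ with each $\gamma_j$ replaced by $\gamma_j(\theta,T)$. Apply Lemma \ref{l:const} and Proposition \ref{p:poi}(c).

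(b) Take a smooth domain whose boundary has a flat piece, and replace that piece by the graph of
\[
g(u):=\chi(u)\sum_{j\ge1}\frac{r_j}{S_j}\cos(u_1/r_j),\qquad S_j:=2^j,\quad r_j:=e^{-S_j}.
\]
Here $\chi\ge0$ is a small nonzero smooth function supported inside the piece. The modulus of continuity of $\nabla g$ is at most $C\sum_jS_j^{-1}(1\wedge(s/r_j))$. Splitting the sum at $r_j=s^{1/2}$ shows that this is $O(1/\log(1/s))$. Hence also $\sup_z|b(z,s)|=O(1/\log(1/s))$.

Take $r=r_j$ with $j\to\infty$, and fix $z=(u,g(u))$ and $y>0$. For bounded $\eta$, both $g(u+r\eta)-g(u)$ and $g(u)-g(u-r\eta)$ equal $r(\langle\nabla g(u),\eta\rangle+o(1))$. Their difference is
\[
-\frac{2r}S\Big(\chi(u)\cos(u_1/r)(1-\cos\eta_1)+o(1)\Big),
\]
because the earlier terms of the series contribute $O(r^{3/2})$ and the later ones $O(r^2)$. In \eqref{e:G} with $s=ry$, pair the displacements $\pm r\eta$. If $\|\eta\|^2+\langle\nabla g(u),\eta\rangle^2<y^2$, then eventually neither increment is truncated. If the reverse inequality holds, then eventually the two truncated values cancel. As truncation is $1$-Lipschitz, dominated convergence gives
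\[
Sy^db(z,ry)=-\frac{2\chi(u)\cos(u_1/r)}{\omega_d}\int_{\|\eta\|^2+\langle\nabla g(u),\eta\rangle^2<y^2}(1-\cos\eta_1)\,d\eta+o(1).
\]

Now $S|b(z,rY)|\le C$ for $Y\le r^{-1/2}$, and $S\,\E[Y^d;Y>r^{-1/2}]\to0$. So $\bar b_r\log N_r$ is uniformly bounded, and
\[
\bar b_r(z)\log N_r=-q(u)\cos(u_1/r)+o(1),
\]
where $q$ is continuous and is positive exactly where $\chi$ is. At boundary points outside the piece, $\bar b_r\log N_r\to0$. Hence the integral in \eqref{A} tends along $(r_j)$ to
\[
|\dA|+\int\Big(\frac1{2\pi}\int_0^{2\pi}e^{-q(u)\cos t}dt-1\Big)\sqrt{1+\|\nabla g(u)\|^2}\,du>|\dA|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:cube}}

By symmetry it suffices to describe $\nu$ and $f$ on $[0,1/2]^d$. Split this set into zones according to $I=\{i:x_i\le r^{1-a}\}$, and put $j=d-\#I$. In a given zone write $x=z+\ell y$, where $z$ is obtained from $x$ by setting the coordinates in $I$ to zero. Then $\nu(dx)=\ell^{-j}p(m(x))\,dz\,dy$.

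Let $K=\{\xi:\xi_i\ge0\text{ for }i\in I\}$ and $s(z)=\min_{i\notin I}z_i$, with $s(z)=1/2$ if $j=0$. In $B(z,s(z))$ the cube agrees with $z+K$. So $A$ has shape $K$ at $z$, and $|m(z)-2^{j-d}M|\le w(s(z))$. Thus $p(m(z))/p(2^{j-d}M)$ tends to $1$, and is at most the integrable function $Cs(z)^{-1/2}$.

Let $O=[0,\infty)^d$. For $s\le s_0$,
\[
|B(x,s)\cap A|-|B(z,s)\cap A|=|B(z,s)\cap((O-\ell y)\setminus O)|\ge cs^{d-1}(s\wedge\ell\|y\|).
\]
As in Lemma \ref{l:layer}, it follows that $p(m(x))\le Cp(m(z))(1+\|y\|)^{-d-2}$. So the zone has $\nu$-measure $O(t_j)$, where $t_j:=\ell^{-j}p(2^{j-d}M)$.

By hypothesis $t_1\to\zeta/(\omega_{d-1}\mu)$. Hence $t_j=\ell^{2^{j-1}-j+o(1)}$, which tends to $0$ unless $j\in\{1,2\}$. Also $t_2\to\1_{\{k=1\}}(\zeta/(\omega_{d-1}\mu))^2$. The cube has $2^{d-j}\binom dj$ faces of dimension $j$, so Lemma \ref{l:local} and dominated convergence give
\[
\nu(f)\to\sum_{j=1}^22^{d-j}\binom dj\gamma_j(\theta,T)\lim t_j.
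\]
By Lemma \ref{l:const}, as $T\to\infty$ and then $\theta\to\infty$ this tends to $d\zeta+\1_{\{k=1\}}\pi2^{-d}\binom d2\zeta^2$.

Finally let $\psi$ be the indicator of the parts of the zones with $j\in\{1,2\}$ on which $p(m(z))\le2p(2^{j-d}M)$. Then $\nu(1-\psi)\to0$ and $\int_{B(x,s)}\psi\,d\nu\le Cs$. So $\psi$ is admissible with $s_n=D$, and Proposition \ref{p:poi}(c) completes the proof.\qed

\appendix
\section{Consistency with the constants of Penrose and Higgs}\label{app}

With $\omega_0=1$, the constants in \cite{PH} are built from $c_j=(\pi\omega_{j-1}/\omega_j)^{j-1}/j!$. Writing $P_d:=c_{d-1}\omega_{d-1}^{2d-3}\omega_{d-2}^{1-d}$, they are
\[
c_{d,k}=\frac{P_d\,\omega_d^{2-d-1/d}(1-1/d)^{d+k-3+1/d}}{2^{1-1/d}(k-1)!},\qquad
c'_d=\frac{P_d}{d^{d-1}}\Big(\frac{(d-1)^d}{2\omega_d^d}\Big)^{(d-1)/(d+1)}.
\]
The duplication formula gives $j!\,\omega_j\omega_{j-1}=2^j\pi^{j-1}$. Hence $c_j=\omega_j^{2-j}(\omega_{j-1}/2)^j$ and $P_d=2^{1-d}\omega_{d-1}^d$. Substituting this value gives the expressions in Section 2.

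\end{document}
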